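\documentclass[leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DR}{\mathrm{DR}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Curves of given gonality and $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the gonality and the $p$-rank of a curve are independent invariants. Over an algebraically closed field of any characteristic $p>0$, there is a smooth projective curve of genus $g$, gonality $n$ and $p$-rank $f$ whenever $g\geq 2$, $2\leq n\leq (g+3)/2$ and $0\leq f\leq g$. The curves of $p$-rank at most $f$ have pure codimension $g-f$ in the $n$-gonal locus. This was known for the hyperelliptic locus, by Glass--Pries and Pries--Zhu, and for the whole moduli space, by Faber--van der Geer. We obtain the same codimension in Hurwitz spaces with prescribed, possibly wild, ramification over two points, and we show that every $p$-rank occurs with this codimension in every Severi variety of plane curves. The proofs rest on a bound, valid in all characteristics, for the dimension of a family of curves in a two-dimensional torus in terms of the toric rank of its degenerations.
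\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

\subsection{The $p$-rank stratification}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $C$ be a smooth projective curve of genus $g\geq 2$ over $k$. The $p$-rank of $C$ is the integer $f$ with $\on{Jac}(C)[p](k)\cong(\mathbb{Z}/p)^f$. The gonality of $C$ is the least degree $n$ of a non-constant map $C\to\PP^1$. One has $0\leq f\leq g$, and $2\leq n\leq (g+3)/2$ by \cite{KL}.

If a variety $S$ parametrizes curves of genus $g$, we write $S^{\leq f}$ for the closed subset where the $p$-rank is at most $f$. Its components have codimension at most $g-f$, by the purity theorem of Oort \cite{Oort}; see also Koblitz \cite{Koblitz}. For a given $S$, the problem is to decide whether $S^{\leq f}$ is non-empty, and whether all of its components have codimension exactly $g-f$.

Faber and van der Geer \cite{FvdG} proved both statements for the moduli space $\mathcal{M}_g$. For the hyperelliptic locus they are due to Glass and Pries \cite{GP} when $p$ is odd, and to Pries and Zhu \cite{PZ} when $p=2$. The degenerations and the monodromy of these strata were studied in \cite{AP08} and \cite{AP11}. For covers of $\PP^1$ of higher degree, the results that we know of concern cyclic covers: those of degree $p$ in \cite{PZ}, and those of degree prime to $p$ in \cite{Bouw} and \cite{OPW}. In particular, Ozman, Pries and Weir \cite{OPW} determine the $p$-ranks of cyclic trigonal curves for odd $p\equiv 2 \bmod 3$. For $n\geq 3$, cyclic covers form a small part of the $n$-gonal locus, and the group action restricts their $p$-ranks.

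\subsection{Hurwitz spaces and Severi varieties}
This paper solves the problem for every gonality and every $p$. Let $\mathcal{G}_{g,n}\subseteq\mathcal{M}_g$ be the closed subset of curves of gonality at most $n$. It is all of $\mathcal{M}_g$ once $2n\geq g+2$.

\begin{theorem}\label{thm: gonality}
Let $g\geq 2$, $2\leq n\leq (g+2)/2$ and $0\leq f\leq g$.
\begin{enumerate}
\item $\mathcal{G}_{g,n}^{\leq f}$ is non-empty and has pure dimension $g+2n-5+f$.
\item A general curve in any component of $\mathcal{G}_{g,n}^{\leq f}$ has $p$-rank $f$ and gonality $n$. If $2n<g+2$, its map of degree $n$ to $\PP^1$ is unique up to automorphisms of $\PP^1$.
\end{enumerate}
\end{theorem}

The existence statement also holds for the one remaining value of $n$.

\begin{theorem}\label{thm: existence}
Let $g\geq 2$. There is a smooth projective curve over $k$ of genus $g$, gonality $n$ and $p$-rank $f$ if and only if $2\leq n\leq (g+3)/2$ and $0\leq f\leq g$.
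\end{theorem}

We deduce these theorems from a statement about Hurwitz spaces. Let $\mathbf{a}=(a_1,\dots,a_\ell)$, $\ell\geq 2$, be a tuple of non-zero integers with sum zero. The double ramification locus $\DR_g(\mathbf{a})\subseteq\mathcal{M}_{g,\ell}$ consists of the pointed curves $(C,P_1,\dots,P_\ell)$ for which $\sum a_iP_i$ is a principal divisor. It parametrizes maps $C\to\PP^1$, up to scaling, with prescribed ramification over $0$ and $\infty$. The $a_i$ may be divisible by $p$.

\begin{theorem}\label{thm: DR}
Let $g\geq 2$ and $0\leq f\leq g$.
\begin{enumerate}
\item Every component of $\DR_g(\mathbf{a})^{\leq f}$ has dimension $g-3+\ell+f$, and its general point has $p$-rank $f$.
\item $\DR_g(\mathbf{a})^{\leq f}$ is non-empty if two entries of $\mathbf{a}$ are equal. It is also non-empty if $p$ is odd and $\ell\geq 3$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in Part (2), since $\DR_g(p,-p)^{\leq 0}$ is empty.

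The method applies to plane curves as well. Put $\gamma(d)=(d-1)(d-2)/2$. For $0\leq g\leq\gamma(d)$, let $V_{d,g}$ be the Severi variety of integral plane curves of degree $d$ with $\gamma(d)-g$ ordered nodes and no other singularities. We stratify it by the $p$-rank of the normalization.

\begin{theorem}\label{thm: Severi}
Let $d\geq 1$ and $0\leq f\leq g\leq \gamma(d)$. Then $V_{d,g}^{\leq f}$ is non-empty and has pure dimension $3d-1+f$. A general point of any component has $p$-rank $f$.
\end{theorem}

In Theorems \ref{thm: gonality}, \ref{thm: DR} and \ref{thm: Severi}, the case $f=g$ gives the dimension of the ambient space, so the codimension is $g-f$ each time.

The upper bounds behind these results hold in every characteristic, zero included, once the $p$-rank is replaced by the toric rank. The toric rank of a stable curve is the first Betti number of its dual graph.

\begin{theorem}\label{thm: toric intro}
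Let $k$ have arbitrary characteristic, and let $Z\subseteq\mathcal{G}_{g,n}$ be an irreducible subvariety. Suppose that every stable curve in the closure of $Z$ in $\overline{\mathcal{M}}_g$ has toric rank at most $t$. Then
\[
\dim Z\leq g+2n-5+t.
\]
\end{theorem}

For $t=0$ and $2n=g+2$, this is the bound $2g-3$ of Diaz \cite{Diaz} for complete families of curves of compact type. In positive characteristic the inequality is sharp for all $n\leq (g+2)/2$ and $t\leq g$; see Remark \ref{remark: sharp}.

\subsection{Summary of the proof}
The arguments of \cite{FvdG} and \cite{GP} go by induction through the boundary of a compactification. For covers of degree $n\geq p$, wild ramification makes such a boundary hard to control. We avoid it by choosing a second rational function on the curve and working in the torus $\mathbb{G}_m^2$.

The main estimate is Theorem \ref{thm: torus}. It says that a family of curves in $\mathbb{G}_m^2$ with $b$ punctures, whose degenerations have toric rank at most $t$, has dimension at most
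\[
b-1+t.
\]
With the geometric genus in place of $t$, this is Zariski's bound. Tyomkin \cite{Tyomkin} proved that bound in arbitrary characteristic by tropicalizing a member of the family that passes through general points, a technique of Mikhalkin \cite{Mik05}. We use the same kind of degeneration, and observe that only the first Betti number of the resulting graph enters. For the count we use the moments of the edges of a plane tropical curve, which are familiar from the Menelaus condition of \cite{Mik17}. They form a flow on the graph, so they span a $\mathbb{Q}$-vector space of dimension at most $b-1+t$. On the other hand, each imposed point produces a new independent moment.

In characteristic $p$, the toric rank of a degeneration is at most the $p$-rank of the generic curve. Theorem \ref{thm: torus} therefore gives upper bounds for the $p$-rank strata, and these match the lower bounds given by purity.

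Non-emptiness comes from the same two bounds. We enlarge each parameter space by degenerate objects, among which one of $p$-rank zero is easy to write down. The upper bound shows that the degenerate objects of $p$-rank zero are too few to fill a component of the stratum. Finally, to pass from covers to their gonality, we apply Theorem \ref{thm: torus} to the map to $\PP^1\times\PP^1$ defined by two pencils. This last device is due to Arbarello and Cornalba \cite{AC}, who used it for general covers over $\mathbb{C}$.

\subsection{Structure of the article}
Section \ref{section: p-rank} recalls the behaviour of the $p$-rank in families and compares it with the toric rank. Section \ref{section: torus} contains the dimension bound and its consequences for maps to $\PP^1$ and to $\PP^2$. Theorem \ref{thm: DR} is proved in Section \ref{section: DR}. Theorems \ref{thm: gonality}, \ref{thm: existence} and \ref{thm: toric intro} are proved in Section \ref{section: gonality}, and Theorem \ref{thm: Severi} in Section \ref{section: Severi}.

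\subsection{Notations and definitions}
The field $k$ is algebraically closed. It has characteristic $p>0$ in every statement that involves a $p$-rank, and is arbitrary elsewhere. A variety is a reduced separated $k$-scheme of finite type, and its points are its closed points. A family of curves is a flat proper morphism whose geometric fibers are reduced, connected and of pure dimension one. Zeros and poles of a function are counted without multiplicity.

For $g\geq 2$, fix an integer $r\geq 3$ that is invertible in $k$. Let $M$ be the moduli scheme of smooth curves of genus $g$ with a level $r$ structure \cite{DM}. It is smooth of pure dimension $3g-3$ and carries a universal curve $\mathcal{C}\to M$, with fiber powers $\mathcal{C}^\ell$. The coarse spaces $\mathcal{M}_g$ and $\mathcal{M}_{g,\ell}$ are quotients by a finite group of $M$ and of the complement of the diagonals in $\mathcal{C}^\ell$. It is therefore enough to prove the theorems for the preimages of $\mathcal{G}_{g,n}$ and $\DR_g(\mathbf{a})$, and we use the same symbols for these preimages.

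\begin{definition}
Let $C$ be a reduced connected proper curve over an algebraically closed field. Let $c$ be the number of its irreducible components, and let $\beta_q$ be the number of its branches at a point $q$. The toric rank of $C$ is
\[
\tau(C)=1-c+\sum_{q\in C}(\beta_q-1)\geq 0.
\]
In characteristic $p$, the $p$-rank $\sigma(C)$ is the stable rank of Frobenius on $H^1(C,\mathcal{O}_C)$, that is, the rank of its high iterates.
\end{definition}

These agree with the earlier definitions when $C$ is nodal, respectively smooth.

\section{The $p$-rank in families}\label{section: p-rank}

\subsection{Singular curves and purity}
The facts in this subsection are standard. We include proofs because we need them for curves with arbitrary singularities.

\begin{lemma}\label{lemma: singular}
Let $C$ be a reduced connected proper curve, and let $C_1,\dots,C_c$ be the normalizations of its components. Then $\sigma(C)=\tau(C)+\sum_i\sigma(C_i)$.
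\end{lemma}
\begin{proof}
The Artin--Schreier sequence gives $\sigma(C)=\dim_{\mathbb{F}_p}H^1_{\text{\'et}}(C,\mathbb{F}_p)$. Let $\nu$ be the normalization map. The cokernel of $\mathbb{F}_p\hookrightarrow\nu_*\mathbb{F}_p$ has finite support, and its stalk at $q$ has dimension $\beta_q-1$. The formula follows from the long exact sequence of cohomology.
\end{proof}

For a $g\times g$ matrix $A$, let $\phi_A$ be the $p$-linear map $v\mapsto Av^{(p)}$, where $v^{(p)}$ is obtained by raising the entries of $v$ to the $p$-th power. Its stable rank is the rank of $AA^{(p)}\cdots A^{(p^{g-1})}$. Hence the matrices of stable rank at most $f$ form a closed subset $N_f\subseteq\on{Mat}_g$, defined by equations over $\mathbb{F}_p$.

\begin{lemma}\label{lemma: matrices}
For $0\leq f\leq g$, the set $N_f$ is irreducible of codimension $g-f$.
\end{lemma}
\begin{proof}
Put $m=g-f$. By the Fitting decomposition, $A\in N_f$ if and only if there is a flag $0=V_0\subset V_1\subset\dots\subset V_m$ with $\dim V_i=i$ and $\phi_A(V_i)\subseteq V_{i-1}$. Let $v_1,\dots,v_m$ be a basis adapted to a given flag. The vectors $v_i^{(p)}$ are linearly independent, so the requirements $Av_i^{(p)}\in V_{i-1}$ are $\sum_{i=1}^m(g-i+1)$ independent linear conditions on $A$. The variety of flags has dimension $\sum_{i=1}^m(g-i)$. The pairs $(V_\bullet,A)$ thus form a vector bundle over it of total dimension $g^2-m$, and this bundle maps onto $N_f$. If $A$ is the direct sum of a nilpotent Jordan block of size $m$ and an identity matrix, the only possible flag is $V_i=\ker\phi_A^i$. So the map to $N_f$ is generically finite.
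\end{proof}

\begin{prop}[cf.\ \cite{Oort} and \cite{Koblitz}]\label{prop: purity}
Let $\pi:\mathcal{X}\to S$ be a family of curves of arithmetic genus $g$ over a variety all of whose components have dimension at least $e$. For $0\leq f\leq g$, the subset $S^{\leq f}$ is closed, and all of its components have dimension at least $e-(g-f)$.
\end{prop}
\begin{proof}
The sheaf $R^1\pi_*\mathcal{O}_{\mathcal{X}}$ is locally free of rank $g$ and commutes with base change. The question is local, so we may choose a basis. Frobenius is then given by a map $A:S\to\on{Mat}_g$, and $S^{\leq f}=A^{-1}(N_f)$. This set is isomorphic to the subset of $S\times N_f$ cut out by the $g^2$ equations $A(s)=B$. Now apply Lemma \ref{lemma: matrices} and Krull's principal ideal theorem.
\end{proof}

\subsection{The toric rank of a family}
By a \emph{valued field} we mean an algebraically closed field $K\supseteq k$ that is complete for a non-trivial valuation $\on{val}:K^\times\to\mathbb{R}$ vanishing on $k^\times$. Its valuation ring is denoted by $K^\circ$. A semistable model of a smooth projective curve over $K$ is a flat, proper, finitely presented model over $K^\circ$ with nodal special fiber.

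\begin{definition}
Let $\mathcal{X}\to S$ be a smooth family of curves over an irreducible variety. Its toric rank $t(S)$ is the largest toric rank of the special fiber of a semistable model of $\mathcal{X}_K$, where $K$ runs over all valued fields containing $k(S)$.
\end{definition}

If $S'\to S$ is a dominant map of irreducible varieties, the pulled back family has $t(S')\leq t(S)$.

\begin{lemma}\label{lemma: toric rank}
Let $\mathcal{X}\to S$ be as above, of genus $g$.
\begin{enumerate}
\item If all fibers have $p$-rank at most $f$, then $t(S)\leq f$.
\item If $g\geq 2$, the closure of the image of $S$ in $\overline{\mathcal{M}}_g$ contains a curve of toric rank at least $t(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{Y}$ be a semistable model of $\mathcal{X}_K$ whose special fiber $Y$ has $\tau(Y)=t(S)$.

For Part (1), the equations of $N_f$ hold for the Frobenius matrix at all points of $S$, hence at its generic point. So $\sigma(\mathcal{X}_K)\leq f$. The $K^\circ$-module $H^1(\mathcal{Y},\mathcal{O})$ is free of rank $g$ and commutes with base change. Its Frobenius matrix satisfies the equations of $N_f$, and so does the reduction of this matrix. Lemma \ref{lemma: singular} now gives $\tau(Y)\leq\sigma(Y)\leq f$.

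For Part (2), contracting $\mathcal{Y}$ to the stable model does not change the toric rank of the special fiber. The stable model defines a map from $\on{Spec}K^\circ$ to the closure of the image of $S$. This closure therefore meets the closed subset of $\overline{\mathcal{M}}_g$ where the toric rank is at least $t(S)$.
\end{proof}

\section{A dimension bound for curves in a torus}\label{section: torus}

\subsection{Statement of the theorem}
Let $T$ be $\PP^2$ or $\PP^1\times\PP^1$. Let $\mathbb{G}_m^2\subset T$ be the standard torus, with coordinates $x$ and $y$, and let $\partial T$ be its complement.

\begin{theorem}\label{thm: torus}
Let $\mathcal{X}\to S$ be a smooth family of curves over an irreducible variety, and let $\varphi:\mathcal{X}\to T$ be a morphism. Assume that
\begin{enumerate}
\item for every $s\in S$, the map $\varphi_s:\mathcal{X}_s\to T$ is non-constant and $\varphi_s^{-1}(\partial T)$ has at most $b$ points,
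\item each curve in $T$ is the image of $\varphi_s$ for only finitely many $s$.
\end{enumerate}
Then $\dim S\leq b-1+t(S)$.
\end{theorem}

We first derive the two consequences that will be used later.

\begin{corollary}\label{cor: functions}
Let $\mathcal{X}\to S$ be a smooth family of curves of genus $g$ over an irreducible variety, and let $x:\mathcal{X}\to\PP^1$ be a morphism. Assume that every $x_s$ is non-constant with at most $b$ zeros and poles in total, and that each isomorphism class of pairs $(\mathcal{X}_s,x_s)$ occurs for only finitely many $s$. Then
\[
\dim S\leq g-2+b+t(S).
\]
\end{corollary}
\begin{proof}
Let $n$ be the degree of $x_s$, and choose a prime $m>\max(n,2g)$. Consider the variety of pairs $(s,y)$, where $y:\mathcal{X}_s\to\PP^1$ has degree $m$. Every line bundle of degree $m$ on $\mathcal{X}_s$ is globally generated, with $h^0=m+1-g$. So the fibers of this variety over $S$ have dimension
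\[
g+2(m+1-g)-1=2m+1-g.
\]
Choose a component $S'$ that dominates $S$ and has dimension $\dim S+2m+1-g$.

The degree of $(x_s,y):\mathcal{X}_s\to\PP^1\times\PP^1$ onto its image divides both $n$ and $m$, so it equals $1$. The image therefore determines the triple $(\mathcal{X}_s,x_s,y)$ up to isomorphism. Since $\on{Aut}(\mathcal{X}_s,x_s)$ is finite, each image occurs for finitely many points of $S'$. Theorem \ref{thm: torus} gives
\[
\dim S+2m+1-g\leq (b+2m)-1+t(S).\qedhere
\]
\end{proof}

Let $\mathbf{P}_d$ be the projective space of plane curves of degree $d$. Let $A_d^f\subseteq\mathbf{P}_d$ be the set of integral curves whose normalization has $p$-rank at most $f$. Let $B_d^f\subseteq A_d^f$ be the subset of curves that have a singular branch, that is, for which the differential of the normalization map vanishes somewhere.

\begin{corollary}\label{cor: plane}
The sets $A_d^f$ and $B_d^f$ are constructible, and
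\[
\dim A_d^f\leq 3d-1+f,\qquad \dim B_d^f\leq 3d-2+f.
\]
\end{corollary}
\begin{proof}
Let $Z\subseteq\mathbf{P}_d$ be an irreducible locally closed set of integral curves. The normalization of its geometric generic member is defined over a finite extension of $k(Z)$. After shrinking $Z$, we obtain a finite surjective map $S\to Z$ with $S$ irreducible, a smooth family $\mathcal{X}\to S$, and a map $\varphi:\mathcal{X}\to\PP^2$ that is the normalization on each fiber. Let $R\subset\mathcal{X}$ be the closed set where the differential of $\varphi_s$ vanishes. It is finite over $S$, because each $\varphi_s$ is birational onto its image. Shrinking $Z$ again, we may assume that the $p$-rank is constant, and that $R$ either is empty or surjects onto $S$.

By noetherian induction, the set of all integral curves is a finite disjoint union of sets $Z$ of this kind. Each of $A_d^f$ and $B_d^f$ is a union of some of them. It remains to bound $\dim Z$, and we may assume that it is positive.

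Suppose that $Z\subseteq A_d^f$. Discard the finitely many $s$ whose curve is a coordinate line. Theorem \ref{thm: torus} with $b=3d$ and Lemma \ref{lemma: toric rank}(1) give $\dim Z\leq 3d-1+f$.

Suppose that $Z\subseteq B_d^f$. As in the usual proofs that a general curve of given genus is immersed (see \cite{Harris} and \cite{CHT}), we place the singular branch on the boundary. Some fiber of $\varphi:R\to\PP^2$ has an irreducible component $R'$ of dimension at least $\dim Z-2$. Choose coordinates so that $\varphi(R')=[0:0:1]$, and pull the family back to $R'$. On each fiber, the pull-back of the coordinate triangle has degree $3d$ and has a point of multiplicity at least $4$. So Theorem \ref{thm: torus} applies with $b=3d-3$, and gives $\dim Z-2\leq 3d-4+f$.
\end{proof}

\subsection{Moments}
We use the semistable reduction theorem and the slope formula in the following form.

\begin{theorem}[cf.\ \cite{BL} and \cite{BPR}, Theorem 5.15]\label{thm: slope}
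Let $C$ be a smooth projective connected curve over a valued field $K$, and let $D\subset C(K)$ be a finite set. There is a semistable model of $C$, with smooth components in its special fiber, such that the points of $D$ reduce to distinct smooth points. Let $\Gamma$ be the dual graph of the special fiber, and let $v_P$ be the vertex to which $P\in D$ reduces. The edges $\varepsilon$ of $\Gamma$ have lengths $l(\varepsilon)>0$ with the following property.

For every $u\in K(C)^\times$ whose divisor is supported on $D$, there are real numbers $h_u(v)$ indexed by the vertices, and integers $s_u(\varepsilon)$ indexed by the oriented edges, such that
\begin{enumerate}
\item $h_u(w)-h_u(v)=l(\varepsilon)s_u(\varepsilon)$ if $\varepsilon$ goes from $v$ to $w$,
\item for every vertex $v$,
\[
\sum_{\varepsilon\text{ leaving }v}s_u(\varepsilon)+\sum_{P\in D,\ v_P=v}\on{ord}_P(u)=0,
\]
\item $\on{val}u(P)=h_u(v_P)$ if $P\in D$ is neither a zero nor a pole of $u$.
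\end{enumerate}
\end{theorem}

Here $h_u(v)$ is the valuation of $u$ along the component $v$.

\begin{lemma}\label{lemma: moments}
Let $x,y\in K(C)^\times$ be not both constant, and let $B$ be the set of their zeros and poles. Let $Q_1,\dots,Q_e\in C(K)\setminus B$ be points such that the $2e$ real numbers $\on{val}x(Q_i)$, $\on{val}y(Q_i)$ are linearly independent over $\mathbb{Q}$. Let $\Gamma$ be the graph of Theorem \ref{thm: slope} for $D=B\cup\{Q_1,\dots,Q_e\}$. Then
\[
e\leq |B|-1+b_1(\Gamma).
\]
\end{lemma}
\begin{proof}
Put
\[
h(v)=(h_x(v),h_y(v)),\quad s(\varepsilon)=(s_x(\varepsilon),s_y(\varepsilon)),\quad s(P)=(\on{ord}_Px,\on{ord}_Py).
\]
The last two vectors lie in $\mathbb{Z}^2$, and $s(P)\neq 0$ exactly for $P\in B$. Define the moment of an oriented edge $\varepsilon$ leaving $v$, and the moment of a point $P\in B$, by
\[
\mu(\varepsilon)=\det(h(v),s(\varepsilon)),\qquad \mu(P)=\det(h(v_P),s(P)).
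\]
By Theorem \ref{thm: slope}(1), the reversed edge $\bar\varepsilon$ has moment
\[
\mu(\bar\varepsilon)=\det\big(h(v)+l(\varepsilon)s(\varepsilon),-s(\varepsilon)\big)=-\mu(\varepsilon).
\]
By Theorem \ref{thm: slope}(2), every vertex $v$ satisfies
\begin{equation}\label{eq: flow}
\sum_{\varepsilon\text{ leaving }v}\mu(\varepsilon)+\sum_{P\in B,\ v_P=v}\mu(P)=0.
\end{equation}

Choose a spanning tree of $\Gamma$. Let $\Lambda\subset\mathbb{R}$ be the $\mathbb{Q}$-span of the $\mu(P)$ and of the moments of the $b_1(\Gamma)$ edges outside the tree. Summing (\ref{eq: flow}) over all vertices gives $\sum_{P\in B}\mu(P)=0$. As $B$ is non-empty,
\[
\dim_{\mathbb{Q}}\Lambda\leq |B|-1+b_1(\Gamma).
\]
An edge $\varepsilon$ of the tree separates the tree into two parts. Summing (\ref{eq: flow}) over the vertices of one part shows that $\mu(\varepsilon)\in\Lambda$. Thus $\Lambda$ contains all moments.

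Now fix $i$, and put $q_i=(\on{val}x(Q_i),\on{val}y(Q_i))$. The set of vertices $v$ with $h(v)=q_i$ is non-empty by Theorem \ref{thm: slope}(3). If it is not the set of all vertices, then some edge $\varepsilon$ leaves it, because $\Gamma$ is connected. This edge has $s(\varepsilon)\neq 0$, and we set $w_i=s(\varepsilon)$. If it is the set of all vertices, we set $w_i=s(P)$ for any $P\in B$. In both cases $w_i$ is a non-zero integer vector and $\det(q_i,w_i)$ is a moment.

The $e$ numbers $\det(q_i,w_i)$ are linearly independent over $\mathbb{Q}$, by the hypothesis on the $Q_i$. Hence $e\leq\dim_{\mathbb{Q}}\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: torus}}
Put $e=\dim S$. Since $b\geq 1$, we may assume that $e\geq 1$. Let $\mathcal{X}^j$ be the $j$-th fiber power of $\mathcal{X}$ over $S$. It is an irreducible variety of dimension $e+j$, and $\varphi$ induces a map $\varphi^j:\mathcal{X}^j\to T^j$.

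\emph{Step 1.} We show by induction that $\varphi^j$ is dominant for $0\leq j\leq e$. Suppose that this holds for some $j<e$, and let $q\in T^j$ be general. The fiber of $\varphi^j$ over $q$ has dimension $e-j>0$. Its projection to $S$ has finite fibers, because each $\varphi_s$ is finite. So infinitely many $s$ occur. By assumption (2), they give infinitely many distinct curves $\varphi_s(\mathcal{X}_s)$, and the union of these curves is dense in $T$. The closure of the image of $\varphi^{j+1}$ therefore contains $\{q\}\times T$ for general $q$, as required.

\emph{Step 2.} By Step 1, $k(\mathcal{X}^e)$ is a finite extension of the purely transcendental field $k(x_1,y_1,\dots,x_e,y_e)$. Give the $2e$ variables real weights that are linearly independent over $\mathbb{Q}$. These weights define a monomial valuation that is trivial on $k$. Extend it to an algebraic closure of $k(\mathcal{X}^e)$, and let $K$ be the completion. Then $K$ is a valued field containing $k(S)$.

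\emph{Step 3.} On the curve $C=\mathcal{X}_K$, the functions $x$ and $y$ are non-zero and not both constant. They have at most $b$ zeros and poles in total. Indeed, the number of geometric points in the fibers of $\varphi^{-1}(\partial T)\to S$ is a constructible function, and it is at most $b$ at all closed points. The curve $C$ carries $e$ tautological points $Q_i$ with $x(Q_i)=x_i$ and $y(Q_i)=y_i$. Lemma \ref{lemma: moments} applies to them and gives
\[
e\leq b-1+b_1(\Gamma)\leq b-1+t(S).
\]
This proves Theorem \ref{thm: torus}.\qed

\section{Double ramification loci}\label{section: DR}

\subsection{Allowing the marked points to collide}
Let $g\geq 2$. We enlarge $\DR_g(\mathbf{a})$ as follows.

\begin{definition}
Let $\DR^+_g(\mathbf{a})\subseteq\mathcal{C}^\ell$ be the set of points $(C,P_1,\dots,P_\ell)$, with the $P_i$ not necessarily distinct, for which the divisor $\sum a_iP_i$ is principal and non-zero.
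\end{definition}

The divisor is zero along a union of partial diagonals, so $\DR^+_g(\mathbf{a})$ is locally closed. It contains $\DR_g(\mathbf{a})$ as the open subset where the $P_i$ are distinct.

\begin{prop}\label{prop: DR}
For $0\leq f\leq g$, every component of $\DR^+_g(\mathbf{a})^{\leq f}$ has dimension $g-3+\ell+f$ and meets $\DR_g(\mathbf{a})$.
\end{prop}
\begin{proof}
The zero section of the relative Jacobian over $M$ is locally defined by $g$ equations. So every component of $\DR^+_g(\mathbf{a})$ has dimension at least $2g-3+\ell$. By Proposition \ref{prop: purity}, every component of $\DR^+_g(\mathbf{a})^{\leq f}$ has dimension at least $g-3+\ell+f$.

Next we prove that
\begin{equation}\label{eq: DR bound}
\dim\DR_g(\mathbf{a})^{\leq f}\leq g-3+\ell+f.
\end{equation}
Let $S$ be a component of the left-hand side. The line bundle $\mathcal{O}(\sum a_iP_i)$ on $\mathcal{C}_S$ is trivial on the fibers, so it comes from $S$. After shrinking $S$, there is a morphism $x:\mathcal{C}_S\to\PP^1$ with divisor $\sum a_iP_i$ on each fiber. Consider the family of functions $\lambda x_s$, where $(s,\lambda)\in S\times\mathbb{G}_m$. Each of them has $\ell$ zeros and poles. Each isomorphism class of pairs occurs finitely often, because a curve of genus $g$ has finitely many automorphisms and level structures. Corollary \ref{cor: functions} and Lemma \ref{lemma: toric rank}(1) give $\dim S+1\leq g-2+\ell+f$, which is (\ref{eq: DR bound}).

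Finally, divide $\DR^+_g(\mathbf{a})^{\leq f}$ into finitely many locally closed pieces according to which of the $P_i$ coincide. Suppose that on a given piece there are $\ell'$ distinct points. Let $b$ of them appear in $\sum a_iP_i$ with non-zero coefficients, and let $\mathbf{a}'$ be the tuple of these coefficients. Forgetting the other points maps the piece to $\DR_g(\mathbf{a}')^{\leq f}$, with fibers of dimension $\ell'-b$. By (\ref{eq: DR bound}) for $\mathbf{a}'$, the piece has dimension at most $g-3+\ell'+f$. Comparing with the lower bound, we see that no piece with $\ell'<\ell$ contains a dense subset of a component.
\end{proof}

\subsection{Proof of Theorem \ref{thm: DR}}
The dimension in Part (1) is given by Proposition \ref{prop: DR}. A general point of a component has $p$-rank $f$, because for $f\geq 1$ the locus $\DR_g(\mathbf{a})^{\leq f-1}$ has smaller dimension.

For Part (2), Proposition \ref{prop: DR} reduces us to finding one point of $\DR^+_g(\mathbf{a})^{\leq 0}$. Let $C$ be a smooth hyperelliptic curve of genus $g$ and $p$-rank zero. For odd $p$ such a curve exists by \cite{GP}. For $p=2$ we may take $y^2+y=x^{2g+1}$, by the Deuring--Shafarevich formula. Let $W$ be a ramification point of the hyperelliptic map.

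Suppose that two entries are equal, say $a_1=a_2$. Let $P_1+P_2$ be an unramified fiber of the hyperelliptic map, and put $P_i=W$ for $i>2$. Then $\sum a_iP_i=a_1(P_1+P_2-2W)$ is principal and non-zero.

Suppose that $p$ is odd and $\ell\geq 3$. Then $\mathbf{a}$ has an even entry, or two odd entries of the same sign. In either case there is a set $I$ of indices with $\sum_{i\in I}a_i=2c$ for some integer $c\neq 0$. Let $W'$ be a second ramification point. Put $P_i=W$ for $i\in I$, and $P_i=W'$ otherwise. Then $\sum a_iP_i=c(2W-2W')$ is principal and non-zero.\qed

\section{The gonality stratification}\label{section: gonality}

\subsection{The upper bound}
The subset $\mathcal{G}_{g,n}\subseteq M$ is closed. Indeed, it is the image of the closed subset of the relative symmetric power $\on{Sym}^n(\mathcal{C}/M)$ where $h^0\geq 2$.

\begin{prop}\label{prop: upper}
Every irreducible subvariety $Z\subseteq\mathcal{G}_{g,n}$ satisfies
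\[
\dim Z\leq g+2n-5+t(Z).
\]
\end{prop}
\begin{proof}
For some $n'$ with $2\leq n'\leq n$, the variety of maps of degree $n'$ from the fibers of $\mathcal{C}_Z$ to $\PP^1$ dominates $Z$. It contains an irreducible locally closed subvariety $S$ that is quasi-finite and dominant over $Z$. Let $x_s$ be the map attached to $s\in S$. Apply Corollary \ref{cor: functions}, with $b=2n$, to the maps $\alpha\circ x_s$ parametrized by $(s,\alpha)\in S\times PGL_2$. The finiteness hypothesis holds, because $PGL_2$ acts freely on non-constant maps and the curves have finite automorphism groups. We obtain $\dim Z+3\leq g-2+2n+t(Z)$.
\end{proof}

Together with Lemma \ref{lemma: toric rank}(2), this proves Theorem \ref{thm: toric intro}.

\subsection{Pencils on a general cover of given $p$-rank}\label{subsection: pencils}
Let $n\geq 2$ be arbitrary, and let $\mathbf{a}=(1,\dots,1,-1,\dots,-1)$ have $n$ entries of each sign. Let $H$ be the $\mathbb{G}_m$-torsor over $\DR_g(\mathbf{a})$ formed by the functions $x$ with divisor $\sum a_iP_i$. Thus $H$ parametrizes the maps $x:C\to\PP^1$ of degree $n$ that are unramified over $0$ and $\infty$, together with an ordering of these two fibers and a level structure. By Theorem \ref{thm: DR}, $H^{\leq f}$ is non-empty and has pure dimension $g+2n-2+f$. In this subsection we fix a component $Z$ of $H^{\leq f}$.

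\begin{lemma}\label{lemma: simple}
For a general point $(C,x)$ of $Z$, every fiber of $x$ has at least $n-1$ points, and there is no field strictly between $k(x)$ and $k(C)$.
\end{lemma}
\begin{proof}
Let $I\subseteq Z\times\mathbb{A}^1$ be the constructible set of pairs $((C,x),\lambda)$ such that $x^{-1}(\lambda)$ has at most $n-2$ points. On the fiber of $I$ over a fixed $\lambda$, the function $x-\lambda$ has at most $2n-2$ zeros and poles. By Corollary \ref{cor: functions} and Lemma \ref{lemma: toric rank}(1), this fiber has dimension at most
\[
g-2+(2n-2)+f=\dim Z-2.
\]
So $\dim I<\dim Z$, which gives the first statement.

Suppose that $x$ is the composite of a map $C\to C'$ of degree $n_1\geq 2$ and a map $x':C'\to\PP^1$ of degree $n_2\geq 2$, with $C'$ smooth. Since $\PP^1$ is simply connected, some fiber of $x'$ has at most $n_2-1$ points. The corresponding fiber of $x$ has at most $n_1(n_2-1)\leq n-2$ points, contrary to the first statement.
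\end{proof}

The next proposition extends a theorem of Arbarello and Cornalba \cite{AC} to the $p$-rank strata.

\begin{prop}\label{prop: pencils}
Fix $m\geq 1$, and let $(C,x)$ be a general point of $Z$. The maps $y:C\to\PP^1$ of degree $m$ with $y\notin k(x)$ form a set of dimension at most $2m-g+1$. If $2m<g+2$, there are no such maps.
\end{prop}
\begin{proof}
Replace $Z$ by a dense open subset on which the conclusion of Lemma \ref{lemma: simple} holds. Let $Y$ be the set of pairs consisting of a point $(C,x)$ of $Z$ and a map $y\notin k(x)$ of degree $m$. By Lemma \ref{lemma: simple}, the condition $y\notin k(x)$ says that $(x,y):C\to\PP^1\times\PP^1$ is birational onto its image. Hence $Y$ is constructible, and each image curve occurs for finitely many points of $Y$. Theorem \ref{thm: torus} with $b=2n+2m$ and Lemma \ref{lemma: toric rank}(1) give
\[
\dim Y\leq 2n+2m-1+f=\dim Z+(2m-g+1).
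\]
This bounds the general fiber of $Y\to Z$. The group $PGL_2$ acts freely on each fiber, so a non-empty general fiber forces $2m-g+1\geq 3$.
\end{proof}

\subsection{Proof of Theorems \ref{thm: gonality} and \ref{thm: existence}}
We keep the notation of Section \ref{subsection: pencils}. Assume first that $2\leq n\leq (g+3)/2$, and let $(C,x)$ be a general point of a component $Z$ of $H^{\leq f}$. By Theorem \ref{thm: DR}(1), $C$ has $p$-rank $f$. A non-constant map of degree $m<n$ cannot lie in $k(x)$, and its degree satisfies $2m\leq g+1$. By Proposition \ref{prop: pencils} there is no such map, so $C$ has gonality $n$. This proves Theorem \ref{thm: existence}, as the necessity of its conditions was recalled in the introduction.

Now assume that $2n\leq g+2$. A curve has gonality at most $n$ if and only if it carries a non-zero principal divisor of the form
\[
P_1+\dots+P_n-P_{n+1}-\dots-P_{2n}.
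\]
So $\mathcal{G}_{g,n}^{\leq f}$ is the image of $\DR^+_g(\mathbf{a})^{\leq f}$ in $M$. By Proposition \ref{prop: DR}, it is the union of the closures of the images of the components $Z$ of $H^{\leq f}$. In particular it is non-empty.

Each of these closures has dimension at most $g+2n-5+f=\dim Z-3$, by Proposition \ref{prop: upper} and Lemma \ref{lemma: toric rank}(1). For the reverse inequality, let $(C,x)\in Z$ be general. The maps $C\to\PP^1$ of degree $n$ that lie in $k(x)$ form one orbit of $PGL_2$. By Proposition \ref{prop: pencils}, the others form a set of dimension at most $2n-g+1\leq 3$. So the general fiber of $Z\to M$ has dimension at most $3$. This proves Part (1) of Theorem \ref{thm: gonality}, and shows that every component of $\mathcal{G}_{g,n}^{\leq f}$ is dominated by some $Z$.

The statements on the $p$-rank and the gonality in Part (2) now follow from the first paragraph. Uniqueness for $2n<g+2$ is the last statement of Proposition \ref{prop: pencils} with $m=n$.\qed

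\begin{remark}\label{remark: sharp}
Let $2n\leq g+2$, and let $\overline{Z}$ be the closure in $\overline{\mathcal{M}}_g$ of a component of $\mathcal{G}_{g,n}^{\leq f}$. All curves in $\overline{Z}$ have $p$-rank at most $f$, and hence toric rank at most $f$. So this component attains the bound of Theorem \ref{thm: toric intro} with $t=f$. The same theorem then shows that $\overline{Z}$ contains a curve of toric rank exactly $f$. For $f=0$, $\overline{Z}$ is a complete family of curves of compact type of dimension $g+2n-5$.
\end{remark}

\section{Severi varieties}\label{section: Severi}

\subsection{Curves with assigned nodes}
Fix $d\geq 1$ and $0\leq g\leq\gamma(d)$, and put $\delta=\gamma(d)-g$. We enlarge $V_{d,g}$ by allowing further singularities.

Consider the tuples $(C,q_1,\dots,q_\delta)\in\mathbf{P}_d\times(\PP^2)^\delta$, where $C$ is a reduced curve and the $q_i$ are distinct ordinary nodes of $C$. They form an open subset of the locus where the first-order jet of the equation of $C$ vanishes at each $q_i$. This locus is locally given by $3\delta$ equations. Since $\dim\mathbf{P}_d=3d-1+\gamma(d)$, all components of the variety of such tuples have dimension at least
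\[
\dim\mathbf{P}_d+2\delta-3\delta=3d-1+g.
\]

Over this variety, blow up the plane along the sections $q_i$, and subtract twice each exceptional divisor from the total transform of the universal curve. The result is a relative effective Cartier divisor, hence it is flat over the base. Its fiber $C'$ is the partial normalization of $C$ at the $q_i$, a reduced curve of arithmetic genus $g$. Connectedness of $C'$ is an open and closed condition.

\begin{definition}
Let $V^+_{d,g}$ be the variety of tuples $(C,q_1,\dots,q_\delta)$ as above for which $C'$ is connected. We stratify it by the $p$-rank of $C'$.
\end{definition}

The Severi variety $V_{d,g}$ is the open subset of $V^+_{d,g}$ where $C'$ is smooth. By Proposition \ref{prop: purity},
\begin{equation}\label{eq: Severi lower}
\text{every component of }(V^+_{d,g})^{\leq f}\text{ has dimension at least }3d-1+f.
\end{equation}

\begin{lemma}\label{lemma: start}
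The set $(V^+_{d,g})^{\leq 0}$ is non-empty.
\end{lemma}
\begin{proof}
For $d=1$ take a line. Let $d\geq 2$. Since $\gamma(a+1)=\gamma(a)+a-1$, we can write
\[
g=\gamma(a)+m-1,\qquad 1\leq m\leq a\leq d-1.
\]
Choose distinct elements $c_1,\dots,c_{a-m}\in k^\times$. Let $E$ be the projective closure of the graph
\[
y=x^m(x-c_1)\cdots(x-c_{a-m}).
\]
It is a rational curve of degree $a$, and its normalization map is bijective. The line $y=0$ meets $E$ at the origin, meets it transversally at the points $(c_i,0)$, and meets it nowhere else. Take the union of $E$ and this line, and assign the $a-m$ nodes $(c_i,0)$.

Now add $d-a-1$ general lines, one at a time. Each meets the curve constructed so far transversally at smooth points. Assign all but one of the new nodes at each step. The final curve $C$ is reduced of degree $d$, and the number of assigned nodes is
\[
(a-m)+\sum_{j=a+1}^{d-1}(j-1)=(a-m)+\gamma(d)-\gamma(a+1)=\delta.
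\]
The partial normalization $C'$ is connected and has $d-a+1$ components, all rational. It has $d-a$ points with two branches, and all its other points have one branch. So $\tau(C')=0$, and Lemma \ref{lemma: singular} gives $\sigma(C')=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: Severi}}
The projection $V^+_{d,g}\to\mathbf{P}_d$ has finite fibers, and it maps $V_{d,g}^{\leq f}$ into $A_d^f$. By (\ref{eq: Severi lower}) and Corollary \ref{cor: plane}, every component of $V_{d,g}^{\leq f}$ has dimension $3d-1+f$. Comparing with $f-1$, we see that its general point has $p$-rank $f$. It remains to show that $V_{d,g}^{\leq 0}$ is non-empty.

By Lemma \ref{lemma: start} and (\ref{eq: Severi lower}), the image of $(V^+_{d,g})^{\leq 0}$ in $\mathbf{P}_d$ has dimension at least $3d-1$. Let $C$ be a curve in this image. By Lemma \ref{lemma: singular}, the normalization of each component of $C$ has $p$-rank zero. If $C$ has $c\geq 2$ components, of degrees $d_1,\dots,d_c$, then it lies in the image of $A_{d_1}^0\times\dots\times A_{d_c}^0$. By Corollary \ref{cor: plane}, this product has dimension at most $3d-c\leq 3d-2$. The set $B_d^0$ also has dimension at most $3d-2$.

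There is therefore a point of $(V^+_{d,g})^{\leq 0}$ whose curve $C$ is integral and has only smooth branches. Its partial normalization $C'$ is integral, and $\tau(C')=0$ by Lemma \ref{lemma: singular}. Hence $C'$ has exactly one branch at each point. As all these branches are smooth, $C'$ is smooth, and the point lies in $V_{d,g}^{\leq 0}$.\qed

\end{document}
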